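\documentclass[11pt,leqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Id}{{\rm Id}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Band-limited phases and nonlocalized stability of periodic Lugiato-Lefever waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zumbrun has shown that diffusively spectrally stable periodic waves of the Lugiato-Lefever equation (LLE) are nonlinearly stable under nonlocalized phase modulations, by inserting a nonlinear damping estimate into the theory of Johnson-Noble-Rodrigues-Zumbrun. Here we give a short, self-contained proof that uses neither the damping estimate nor that theory. The phase is taken band-limited and is fixed by an orthogonality condition. It then solves a scalar equation of heat type, while the remainder, viewed in the original coordinates, is controlled by a spectral gap. A single iteration yields stability and asymptotic behavior under the original hypotheses. The same change of coordinates also gives a quick proof of the damping estimate, with one error term removed.
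\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

In \cite{Z}, following work of Haragus, Johnson, Perkins, and de Rijk on localized perturbations \cite{HJP,HJPR}, Zumbrun proves that a diffusively spectrally stable periodic wave $\phi$ of (LLE) is stable under perturbations that shift its phase by different amounts at $\pm\infty$. The result says that, for a suitable phase $\gamma$, the inverse-modulated perturbation
\be\label{v}
v(x,t)=\psi(x-\gamma(x,t),t)-\phi(x)
\ee
of the solution $\psi$ decays like a heat kernel, as does $\partial_{x,t}\gamma$.

The equation for $v$ is quasilinear and (LLE) has no parabolic smoothing, so that Duhamel's formula for $v$ loses derivatives. In \cite{Z} these are recovered by a nonlinear damping estimate, proved for the forward-modulated perturbation $\psi-\phi(\cdot+\gamma)$ and then transferred to $v$. The rest of the proof is supplied by \cite{JNRZ1,JNRZ2,JNRZ3}. Later work on (LLE), for subharmonic perturbations \cite{HJPR2} and for sums of co-periodic and localized ones \cite{A}, keeps this structure.

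\medskip
{\it Our observation is that Duhamel's formula for $v$ is never needed, so that there are no lost derivatives to recover.}
\medskip

We use this to prove the stability theorem \cite[Thm.~6.2]{Z}, with the same hypotheses and rates (Theorem \ref{t:stab}). The asymptotic description \cite[Thm.~6.4]{Z} follows from the same estimates, with a logarithmic loss in place of $(1+t)^\eta$ (Theorem \ref{t:asym}). Although neither proof uses it, we also derive the damping estimate \cite[Thm.~6.1]{Z} in a slightly stronger form (Theorem \ref{t:damp}).

No estimate from the papers above is assumed. The outside tools are standard ones: the Bloch transform, perturbation of a simple eigenvalue \cite{K}, local theory for semilinear equations \cite{Pa}, and the Gearhart-Pr\"uss theorem \cite{Pr}.

\section{Comparison of techniques}\label{s:comparison}

\subsection{Damping vs. spectral gap}
Written out in full, the proof in \cite{Z} consists of the damping estimate; a comparison of forward- and inverse-modulated norms up to error terms; algebraic $L^p$ bounds on a decomposition of the linearized semigroup; further bounds for its action on nondecaying data $h_0\phi'$; a coupled system of integral equations for $(v,\gamma)$; and, for asymptotic behavior, a second and finer decomposition of the semigroup.

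We replace these as follows. Write $v=\phi_1\gamma_x+z$, where $\phi_1$ is the response of the profile to a change of wave number, and choose $\gamma$ so that $z$ has no component along the critical Bloch modes. Projecting the $v$-equation onto these modes gives a scalar equation for $\gamma$ on a bounded interval of frequencies, where regularity plays no role. Its nondecaying part is an explicit solution of the heat equation.

The remainder is estimated through $w=z\circ(\Id-\gamma)^{-1}$, which solves a semilinear equation. Freezing the coefficients of that equation at $\phi$ produces errors of size $|\gamma||w|$. Since $\gamma$ does not decay, such errors are the usual reason for avoiding Duhamel's formula in forward-modulated variables. They are harmful, however, only in the critical modes. On the other modes the semigroup decays exponentially, and it is enough that $\gamma$ be {\it small}. The critical modes of $w$ need no evolution equation, because those of $z$ vanish and $\|w-z\|_{L^2}\lesssim\|\gamma\|_{L^\infty}\|w_x\|_{L^2}$. This is Lemma \ref{l:rem}, the main point of the note.

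\subsection{Earlier ideas}
Most of the ingredients are known. The separation of a low-frequency phase from exponentially damped modes is the mode-filter method of \cite{S,DSSS,SSSU} for parabolic equations. Fixing parameters by orthogonality is classical for solitary waves; see, e.g., \cite{W}. The variable $z$ and the operator $\cM$ below come from \cite{JNRZ2}. Returning to the original coordinates to regain semilinearity is the idea of \cite{Z} and, without modulation, of \cite{RS,HJPR}. A forward-modulated variable with wave number correction is used in \cite{AR}, and composition with the exact inverse of $\Id-\gamma$ appears in \cite[Lemma 2.7]{JNRZ3}. For phases independent of $x$, absorbing $|\gamma||w|$ in a spectral gap is the usual co-periodic argument \cite{SS,A}. Our contribution is to combine these so that the co-periodic argument controls the whole remainder on the line.

\section{Nonlinear perturbation system}\label{s:npert}

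We consider (LLE),
$$
\psi_t=-i\beta\psi_{xx}-(1+i\alpha)\psi+i|\psi|^2\psi+F,
$$
with real parameters $\alpha$, $\beta\ne0$, $F>0$, and a smooth periodic steady solution $\phi$. Rescaling $x$, which changes only $\beta$, we take the period to be one. Identifying $\mathbb C$ with $\R^2$, and $i$ with the skew-symmetric matrix $\cJ$, we write the equation as
\be\label{lle}
\psi_t=D\psi_{xx}+f(\psi),\qquad D=-\beta\cJ.
\ee
Here $f'(u)=-\Id+\cJ V(u)$, where $V(u)=(|u|^2-\alpha)\Id+2uu^T$ is symmetric. The linearization about $\phi$ is
$$
A=D\partial_x^2+f'(\phi)=-\Id+\cJ\cL[\phi],\qquad \cL[u]:=-\beta\partial_x^2+V(u).
$$

Given a phase $\gamma(x,t)$ with $|\gamma_x|\le\frac12$, set
$$
X=\Id-\gamma,\qquad Y=X^{-1}=\Id+\gamma\circ Y,\qquad m=(1-\gamma_x)^{-1},
$$
inverses and compositions being taken in $x$ at fixed $t$. Then $Y_x=m\circ Y$ and $Y_t=(m\gamma_t)\circ Y$. If $k\geq 1$ and $\|\gamma_x\|_{W^{k-1,\infty}}\le\frac12$, the chain rule and a change of variables give
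\be\label{comp}
\|u\circ X\|_{W^{j,p}}\simeq\|u\|_{W^{j,p}}\simeq\|u\circ Y\|_{W^{j,p}},\qquad 0\le j\le k,\quad 1\le p\le\infty.
\ee
Likewise, from $u\circ X-u=-\gamma\int_0^1u_x\circ(\Id-s\gamma)\,ds$,
\be\label{mvt}
\|u\circ X-u\|_{L^2}\lesssim\|\gamma\|_{L^\infty}\|u_x\|_{L^2}.
\ee

For any $u(x,t)$, the function $U=u\circ Y$ satisfies $DU_{xx}+f(U)-U_t=\cR[u]\circ Y$, where
$$
\cR[u]:=D(m^2u_{xx}+m^3\gamma_{xx}u_x)+f(u)-u_t-m\gamma_tu_x.
$$
If $\psi$ solves \eqref{lle}, it follows that $\cR[\phi+v]=0$ for $v$ as in \eqref{v}. It follows also that $w=\psi-U$ solves the semilinear equation
\be\label{weq}
w_t=Dw_{xx}+f(U+w)-f(U)+\cR[u]\circ Y.
\ee

Finally, using $D\phi''+f(\phi)=0$ and $A(\phi'\gamma)=2D\phi''\gamma_x+D\phi'\gamma_{xx}$, we have for arbitrary $v$ the pointwise identity
\be\label{expand}
\cR[\phi+v]=(A-\partial_t)(v+\phi'\gamma)+N(x,W),\qquad W:=(v,v_x,v_{xx},\gamma_x,\gamma_{xx},\gamma_t),
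\ee
where
$$
\begin{aligned}
N={}&f(\phi+v)-f(\phi)-f'(\phi)v-\gamma_t\big(mv_x+(m-1)\phi'\big)\\
&+D\Big((m^2-1)v_{xx}+(m^2-1-2\gamma_x)\phi''+\gamma_{xx}\big(m^3v_x+(m^3-1)\phi'\big)\Big).
\end{aligned}
$$
We use only that $N$ is smooth, periodic in $x$, and $O(|W|^2)$.

\section{Linear estimates}\label{s:lin}

Let $A_\xi=e^{-i\xi x}Ae^{i\xi x}$, $|\xi|\le\pi$, act on $1$-periodic functions. {\it Diffusive spectral stability} \cite{S,HJPR} means:
\begin{itemize}
\item[(D1)] $\sigma_{L^2(\R)}(A)\subset\{\Re\lambda<0\}\cup\{0\}$;
\item[(D2)] $\Re\sigma(A_\xi)\le-\theta\xi^2$ for some $\theta>0$ and all $|\xi|\le\pi$;
\item[(D3)] $0$ is an algebraically simple eigenvalue of $A_0$, with eigenfunction $\phi'$.
\end{itemize}
We assume these conditions everywhere except in Section \ref{s:damp}.

By (D3) and the Fredholm alternative, there are a unique $a\in\R$ and a smooth real periodic $\phi_1$, unique up to multiples of $\phi'$, such that
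\be\label{phi1}
A\phi_1+2D\phi''=a\phi'.
\ee
Fix any such $\phi_1$, and put $\cM g:=\phi'g+\phi_1g_x$. Then
\be\label{AM}
A\cM g=a\phi'g_x+D(\phi'+2\phi_1')g_{xx}+D\phi_1g_{xxx}.
\ee

On a small interval $I=[-\xi_0,\xi_0]$, $0<\xi_0\le1$, the zero eigenvalue continues to a simple eigenvalue $\lambda(\xi)$ of $A_\xi$, with eigenfunction $\Phi_\xi$ and adjoint eigenfunction $\tilde\Phi_\xi$, all smooth in their arguments. We normalize by
$$
\langle\tilde\Phi_\xi,\phi'+i\xi\phi_1\rangle=\langle\tilde\Phi_\xi,\Phi_\xi\rangle=1,
$$
the $L^2(0,1)$ product being linear in its second argument. As $A$ is real, $\lambda(-\xi)$ and $\tilde\Phi_{-\xi}$ are the conjugates of $\lambda(\xi)$ and $\tilde\Phi_\xi$. Taking $g=e^{i\xi x}$ in \eqref{AM}, we find $\lambda(\xi)=i\xi\Lambda(\xi)$, where
\be\label{Lambda}
\Lambda(\xi):=\big\langle\tilde\Phi_\xi,\,a\phi'+i\xi D(\phi'+2\phi_1')-\xi^2D\phi_1\big\rangle=a+id\xi+O(\xi^2).
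\ee
Here $d$ is real by symmetry and positive by (D2).

Let $B$ be the space of real $g\in L^2(\R)$ whose Fourier transform $\hat g(\xi)=\int e^{-i\xi x}g\,dx$ is supported in $I$. We use freely Bernstein's inequalities
$$
\|\partial_x^jg\|_{L^p}\lesssim\|g\|_{L^p}\lesssim\|g\|_{L^2},\qquad g\in B,\quad j\ge0,\quad 2\le p\le\infty.
$$
Denote by $\Lambda$ and $S(t)$ the multipliers on $B$ with symbols $\Lambda(\xi)$ and $e^{t\lambda(\xi)}$. Since $|e^{t\lambda(\xi)}|\le e^{-\theta\xi^2t}$, the Hausdorff-Young and H\"older inequalities give, for $2\le p\le\infty$,
\be\label{S}
\|\partial_x^jS(t)g\|_{L^p}\lesssim(1+t)^{-\nu}\min\big\{\|\hat g\|_{L^\infty},\,(1+t)^{\frac14}\|g\|_{L^2}\big\},\qquad
\nu=\nu(j,p):=\tfrac j2+\tfrac12\big(1-\tfrac1p\big).
\ee

Let $\check u(\xi,x)=\sum_{n\in\mathbb Z}e^{2\pi inx}\hat u(\xi+2\pi n)$ be the Bloch transform, under which $A$ acts as $A_\xi$. Define the critical amplitude $P:L^2(\R;\R^2)\to B$ and the spectral projection $\Pi$ by
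$$
\widehat{Pu}(\xi)=1_I(\xi)\langle\tilde\Phi_\xi,\check u(\xi,\cdot)\rangle,\qquad
(\Pi u)\check{\ }(\xi,\cdot)=\widehat{Pu}(\xi)\,\Phi_\xi.
$$
Then $\Pi$ commutes with $e^{tA}$, and $PA=\Lambda\partial_xP$ on $H^2$. For integrable $u$ and $\xi\in I$, $\widehat{Pu}(\xi)$ is the integral over $\R$ of $u$ against the conjugate of $e^{i\xi x}\tilde\Phi_\xi$. This and Parseval's identity yield
\be\label{P}
\|\widehat{Pu}\|_{L^\infty}\lesssim\|u\|_{L^1},\qquad \|\Pi u\|_{H^3}\lesssim\|Pu\|_{L^2}\lesssim\|u\|_{L^2}.
\ee
If $q$ is smooth and periodic, and $g\in L^2$ has $\hat g$ supported in $(-\pi,\pi)$, then the Bloch transform of $qg$ is $q(x)\hat g(\xi)$, so that
\be\label{product}
\widehat{P(qg)}(\xi)=1_I(\xi)\langle\tilde\Phi_\xi,q\rangle\,\hat g(\xi).
\ee
By the normalization and \eqref{AM}--\eqref{Lambda}, we obtain in particular
\be\label{PM}
P\cM g=g\quad\hbox{if }g\in B,\qquad\quad P(A\cM\gamma)=\Lambda\gamma_x\quad\hbox{if }\gamma_x\in B.
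\ee
The second identity does not require $\gamma\in L^2$, as only derivatives appear on the right side of \eqref{AM}.

We need just one fact about $e^{tA}$. It is known \cite{HJP,HJPR}, but we include a proof.

\begin{lemma}\label{l:gap}
For some $\mu>0$, $\|e^{tA}(\Id-\Pi)u\|_{H^3}\lesssim e^{-\mu t}\|u\|_{H^3}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Write $A_\xi=-\Id+\cJ\cL_\xi$, with $\cL_\xi$ self-adjoint, and let $(\tau-A_\xi)u=r\in H^1_{\rm per}$, $\Re\tau\ge0$. Pairing with $\cL_\xi u$ and using skew-symmetry of $\cJ$ gives
$(1+\Re\tau)\langle\cL_\xi u,u\rangle=\Re\langle\cL_\xi u,r\rangle$,
whence $\|u\|_{H^1}\lesssim\|u\|_{L^2}+\|r\|_{H^1}$. Pairing with $u$ gives $|\tau|\|u\|_{L^2}^2\lesssim\|u\|_{H^1}^2+\|r\|_{L^2}^2$. Thus $\|u\|_{H^1}\lesssim\|r\|_{H^1}$ for large $|\tau|$, uniformly in $\xi$.

By (D1)--(D2), the only singularity of $(\tau-A_\xi)^{-1}$ in $\Re\tau\ge0$ is at $(\tau,\xi)=(0,0)$. By (D3), it disappears on composing with $\Id-\Phi_\xi\langle\tilde\Phi_\xi,\cdot\rangle$. Using compactness for bounded $\tau$, and then Parseval's identity, we see that the restriction of $A$ to $(\Id-\Pi)H^1(\R)$ has a resolvent defined and uniformly bounded on $\Re\tau>0$. The Gearhart-Pr\"uss theorem \cite{Pr} states that a $C_0$-semigroup on a Hilbert space whose generator has this property decays exponentially. This proves the bound in $H^1$. It passes to $H^3$, whose norm is equivalent to $\|u\|_{H^1}+\|Au\|_{H^1}$.
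\end{proof}

\section{Modulated estimates}\label{s:mod}

Let the initial data $\psi_0$ and a phase $h_0$ with $h_0(-\infty)=-h_0(\infty)$ be such that
\be\label{E0}
E_0:=\|v_0\|_{L^1\cap H^3}+\|h_0'\|_{L^1\cap H^3}\ll1,\qquad v_0:=\psi_0\circ(\Id-h_0)-\phi.
\ee
Note that $\|h_0\|_{L^\infty}\le\|h_0'\|_{L^1}\le E_0$. All constants below are independent of the data and of time.

\subsection{Choice of phase}
Let $h$ be the bounded solution of
\be\label{heat}
h_t=ah_x+dh_{xx},\qquad h(0)=h_0.
\ee
Fix a real Schwartz function $\chi\in B$ with integral one, and put $\tilde h=\chi*h$. Then $\tilde h_x,\tilde h_t\in B$, and
\be\label{moll}
\|\chi*u-u\|_{L^p}\lesssim\|u_x\|_{L^p},\qquad1\le p\le\infty.
\ee
The maximum principle and the usual heat kernel bounds give
\be\label{hbd}
\|\partial_x^j(h,\tilde h)(t)\|_{L^p}\lesssim E_0(1+t)^{\frac12-\nu(j,p)}
\ee
for $(j,p)=(0,\infty)$, and for $j=1,2$, $2\le p\le\infty$. We seek $\gamma$ such that
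\be\label{ortho}
\gamma=\tilde h+g,\quad g(t)\in B,\qquad\quad Pz=0,\quad\hbox{where } z:=v-\phi_1\gamma_x.
\ee

\begin{lemma}\label{l:local}
There is $\delta>0$ such that, for $E_0$ small, there exist $T\in(0,\infty]$, a solution $\psi$ of \eqref{lle} on $[0,T)$ with data $\psi_0$, and $g\in C^1([0,T);B)$ satisfying \eqref{ortho}, with the following properties. We have $\|\gamma_x\|_{W^{2,\infty}}\le\frac12$, both $z$ and $z\circ Y$ lie in $C([0,T);H^3)\cap C^1([0,T);H^1)$, and
\be\label{init}
\|\hat g(0)\|_{L^\infty}+\|z(0)\|_{H^3}+\|\gamma_t(0)\|_{L^2}\lesssim E_0.
\ee
If $\|z\|_{H^3}+\|\gamma_x\|_{L^2}\le\delta$ throughout $[0,T)$, then $T=\infty$.
\end{lemma}

\begin{proof}
{\it The solution.} For small $g\in B$ and $\gamma=\tilde h(0)+g$, define $\rho$ by $\Id+\rho=(\Id-h_0)^{-1}\circ X$. Then
$$
|\rho|\le2|\gamma-h_0|,\qquad \rho_x=\frac{h_0'(\cdot+\rho)-\gamma_x}{1-h_0'(\cdot+\rho)},
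$$
so $\|\rho\|_{H^3}\lesssim E_0+\|g\|_{L^2}$ by \eqref{comp} and \eqref{moll}. Hence
\be\label{data}
\|\psi_0\circ X-\phi\|_{H^3}=\|v_0(\cdot+\rho)+\phi(\cdot+\rho)-\phi\|_{H^3}\lesssim E_0+\|g\|_{L^2}.
\ee
Taking $g=0$ shows that $\psi_0-\Psi\in H^3$, where $\Psi:=\phi\circ(\Id-\tilde h(0))^{-1}$ has bounded derivatives of all orders and $D\Psi_{xx}+f(\Psi)\in H^3$. The group generated by $D\partial_x^2$ is unitary on $H^3$, and $u\mapsto f(\Psi+u)-f(\Psi)$ is locally Lipschitz there. So there is a unique maximal solution with $\psi-\Psi\in C([0,T_*);H^3)\cap C^1([0,T_*);H^1)$. By Moser's inequality $\|f(\Psi+u)-f(\Psi)\|_{H^3}\le C(\|u\|_{L^\infty})\|u\|_{H^3}$ and Gronwall's lemma, $T_*$ is finite only if $\|\psi\|_{L^\infty}$ is unbounded on $[0,T_*)$.

{\it The phase.} Regard $z$ as a function of $(t,g)$, for $t<T_*$ and $\gamma_x$ small. Since $\gamma-\tilde h(0)\in B$, the splitting $v=(\psi-\Psi)\circ X+(\Psi\circ X-\phi)$ shows that $z$ is continuous into $H^3$ and $C^1$ into $H^1$; the same then holds for $z\circ Y$. (Continuity of the compositions follows from \eqref{comp} and density of test functions.) Thus $\cF(t,g):=Pz$ is $C^1$, and by \eqref{PM},
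$$
\partial_g\cF\,r=-r-P\big((\psi_x\circ X-\phi')r\big),\qquad \psi_x\circ X-\phi'=mv_x+(m-1)\phi'.
$$
Choose $\delta$ so that $\|\Id+\partial_g\cF\|\le\frac12$ and $\|\gamma_x\|_{W^{2,\infty}}\le\frac12$ in the region $\|z\|_{H^3}+\|\gamma_x\|_{L^2}<2\delta$. By \eqref{data}, $g\mapsto g+\cF(0,g)$ is a contraction of a ball of radius $O(E_0)$ in $B$. Let $g(0)$ be its fixed point. The implicit function theorem continues it to a $C^1$ solution of $\cF=0$ in that region, on a maximal interval $[0,T)$. Differentiating $\cF=0$ gives $\partial_g\cF\,\gamma_t=-P(\psi_t\circ X)$, so that, by \eqref{lle},
\be\label{gt}
\|\gamma_t\|_{L^2}\lesssim\|(D\psi_{xx}+f(\psi))\circ X\|_{L^2}\lesssim\|z\|_{H^2}+\|\gamma_x\|_{L^2}.
\ee
Suppose that $T<\infty$ and $\|z\|_{H^3}+\|\gamma_x\|_{L^2}\le\delta$ on $[0,T)$. Then $\psi$ is bounded, so $T<T_*$, and $g$ has a limit at $T$ by \eqref{gt}. The implicit function theorem extends $g$ past $T$, a contradiction.

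{\it The initial bounds.} The last two terms of \eqref{init} are controlled by \eqref{data} and \eqref{gt}. For the first, we Taylor expand $\psi_0$ about $x-h_0(x)$. As $\psi_0''$ is bounded, and $\gamma(0)-h_0$ and $\psi_0'\circ(\Id-h_0)-\phi'$ are $O(E_0)$ in $L^2$, this gives
$$
z(0)+\cM g(0)=v_0-\phi'(\chi*h_0-h_0)-\phi_1\,\chi*h_0'+O_{L^1}(E_0^2).
$$
The right side is $O(E_0)$ in $L^1$, and $P$ maps the left side to $g(0)$. We conclude by \eqref{P}.
\end{proof}

With $\ell(t):=(1+t)^{-3/4}\ln(2+t)$, define on $[0,T)$ the continuous function $\zeta=\zeta_1+\zeta_2$, where
$$
\begin{aligned}
\zeta_1(t)&=\sup_{s\le t}\Big(\|\gamma\|_{L^\infty}+(1+s)^{\frac14}\|\gamma_x\|_{L^2}+(1+s)^{\frac12}\|\gamma_x\|_{L^\infty}
+\ell^{-1}\|(\gamma_{xx},\gamma_t-a\gamma_x)\|_{L^2}\Big)(s),\\
\zeta_2(t)&=\sup_{s\le t}\ \ell(s)^{-1}\|z(s)\|_{H^3}.
\end{aligned}
$$
By \eqref{hbd} and \eqref{init}, $\zeta(0)\lesssim E_0$. Set $b:=(\phi_1,\phi_1',\phi_1'',1,0,a)$. Since $v=\phi_1\gamma_x+z$, the vector $W$ of \eqref{expand} satisfies
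\be\label{W}
\|W-b\gamma_x\|_{H^1}\lesssim\zeta\ell,\qquad\hbox{hence}\qquad
\|W\|_{L^p}\lesssim\zeta\,(1+t)^{-\frac12(1-\frac1p)},\quad2\le p\le\infty.
\ee

\subsection{Inverse modulation: the phase}
By \eqref{expand}, the equation $\cR[\phi+v]=0$ reads
$$
z_t+\cM\gamma_t=Az+A\cM\gamma+N.
$$
Apply $P$. The terms $z_t$ and $Az$ drop out because $Pz=0$, and \eqref{PM} leaves the scalar equation
\be\label{phase}
\gamma_t=\Lambda\gamma_x+PN.
\ee
Subtracting the equation for $\tilde h$, we obtain
\be\label{duh}
g(t)=S(t)g(0)+\int_0^tS(t-s)G(s)\,ds,\qquad G:=PN+G_0,\quad G_0:=(\Lambda-a-d\partial_x)\tilde h_x.
\ee
By \eqref{Lambda}, $|\hat G_0|\lesssim E_0\xi^2e^{-d\xi^2t}1_I$, so that
\be\label{G0}
\|\hat G_0\|_{L^\infty}+\|G_0\|_{L^2}\lesssim E_0(1+t)^{-1}.
\ee

\begin{lemma}\label{l:phase}
If $\zeta(t)\le1$, then $\zeta_1(t)\lesssim E_0+\zeta(t)^2$.
\end{lemma}

\begin{proof}
Let $\epsilon=E_0+\zeta(t)^2$. From $|N|\lesssim|W|^2$, \eqref{W}, \eqref{P}, and \eqref{G0}, we have for $s\le t$
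$$
\|\hat G(s)\|_{L^\infty}\lesssim\epsilon(1+s)^{-\frac12},\qquad \|N(s)\|_{L^2}+\|G(s)\|_{L^2}\lesssim\epsilon(1+s)^{-\frac34}.
$$
Thus \eqref{S}, \eqref{init}, and \eqref{duh} bound $\|\partial_x^jg(t)\|_{L^p}$ by a multiple of
$$
\epsilon\Big((1+t)^{-\nu}+\int_0^{t/2}(1+t-s)^{-\nu}(1+s)^{-\frac12}ds+\int_{t/2}^t(1+t-s)^{\frac14-\nu}(1+s)^{-\frac34}ds\Big).
$$
For $(j,p)=(0,\infty),(1,2),(1,\infty)$ we have $\nu=\frac12,\frac34,1$, and this is $O(\epsilon(1+t)^{\frac12-\nu})$. For $(j,p)=(2,2)$ we have $\nu=\frac54$, and it is $O(\epsilon\ell(t))$. By \eqref{hbd}, the same bounds hold for $\gamma$. Lastly, \eqref{phase} and \eqref{Lambda} give
$\|\gamma_t-a\gamma_x\|_{L^2}\lesssim\|\gamma_{xx}\|_{L^2}+\|N\|_{L^2}\lesssim\epsilon\ell(t)$.
As $\zeta$ is nondecreasing, these estimates apply also at earlier times.
\end{proof}

\subsection{Forward modulation: the remainder}

\begin{lemma}\label{l:rem}
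If $\zeta(t)\le1$, then $\zeta_2(t)\lesssim E_0+\zeta(t)^2$.
\end{lemma}

\begin{proof}
Take $u=\phi+\phi_1\gamma_x$ and $U=u\circ Y$. Then $w=\psi-U$ equals $z\circ Y$, so $\|w\|_{H^3}\simeq\|z\|_{H^3}$ by \eqref{comp}. Since $P(w\circ X)=Pz=0$, we get from \eqref{P} and \eqref{mvt}
\be\label{crit}
\|\Pi w\|_{H^3}\lesssim\|P(w-w\circ X)\|_{L^2}\lesssim\|\gamma\|_{L^\infty}\|w_x\|_{L^2}\lesssim\zeta^2\ell.
\ee

For the remaining modes, write \eqref{weq} as
$$
w_t=Aw+H+\cR[u]\circ Y,\qquad H:=f(U+w)-f(U)-f'(\phi)w.
$$
From $Y=\Id+\gamma\circ Y$ and \eqref{comp},
\be\label{U}
\|U-\phi\|_{W^{3,\infty}}\lesssim\|\gamma\|_{W^{4,\infty}}\lesssim\zeta,
\ee
and therefore
$$
\|H\|_{H^3}\lesssim\big(\|U-\phi\|_{W^{3,\infty}}+\|w\|_{H^3}\big)\|w\|_{H^3}\lesssim\zeta^2\ell.
$$
The residual depends on $\gamma$ alone. By \eqref{expand} and \eqref{AM},
$$
\cR[u]=\cM(a\gamma_x-\gamma_t)+\big(D(\phi'+2\phi_1')-a\phi_1\big)\gamma_{xx}+D\phi_1\gamma_{xxx}+N(x,W_0),
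$$
where $W_0$ is $W$ with $v$ replaced by $\phi_1\gamma_x$. Since $\gamma_x,\gamma_t\in B$, Bernstein's inequalities and Lemma \ref{l:phase} give
$$
\|\cR[u]\|_{H^3}\lesssim\|(\gamma_{xx},\gamma_t-a\gamma_x)\|_{L^2}+\|\partial_{x,t}\gamma\|_{L^\infty}\|\partial_{x,t}\gamma\|_{L^2}\lesssim(E_0+\zeta^2)\ell.
$$
By Duhamel's formula, Lemma \ref{l:gap}, \eqref{comp}, and \eqref{init}, it follows that
$$
\|(\Id-\Pi)w(t)\|_{H^3}\lesssim e^{-\mu t}E_0+(E_0+\zeta(t)^2)\int_0^te^{-\mu(t-s)}\ell(s)\,ds\lesssim(E_0+\zeta(t)^2)\ell(t).
$$
Adding \eqref{crit} completes the proof.
\end{proof}

\section{Conclusion and applications}\label{s:conclusion}

\subsection{Stability and asymptotic behavior}
The three lemmas of Section \ref{s:mod} now give the main result, \cite[Thm.~6.2]{Z}.

\begin{theorem}[Stability]\label{t:stab}
Let $\phi$ be a smooth periodic steady solution of (LLE) satisfying (D1)--(D3). Suppose that $h_0(-\infty)=-h_0(\infty)$ and that
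$$
E_0=\|\psi_0(\cdot-h_0(\cdot))-\phi\|_{L^1\cap H^3}+\|\partial_xh_0\|_{L^1\cap H^3}
$$
is sufficiently small. Then the solution $\psi$ with data $\psi_0$ is global, and there is a phase $\gamma$ such that, for $t\ge0$ and $2\le p\le\infty$,
\be\label{main}
\begin{aligned}
\|\psi(\cdot-\gamma(\cdot,t),t)-\phi\|_{L^p}+\|\partial_{x,t}\gamma(t)\|_{L^p}&\lesssim E_0(1+t)^{-\frac12(1-\frac1p)},\\
\|\psi(\cdot-\gamma(\cdot,t),t)-\phi\|_{H^3}&\lesssim E_0(1+t)^{-\frac14},\\
\|\psi(t)-\phi\|_{L^\infty}+\|\gamma(t)\|_{L^\infty}&\lesssim E_0.
\end{aligned}
\ee
\end{theorem}

\begin{proof}
We have $\zeta(0)\le CE_0$ and, by Lemmas \ref{l:phase} and \ref{l:rem}, $\zeta\le C(E_0+\zeta^2)$ as long as $\zeta\le1$, for some $C\geq 1$. If $4C^2E_0<1$, continuity gives $\zeta\le2CE_0$ on $[0,T)$. For $E_0$ small, Lemma \ref{l:local} then gives $T=\infty$. The first line of \eqref{main} is contained in \eqref{W}. The second follows from $v=\phi_1\gamma_x+z$, and the third from $\psi-\phi=w+(U-\phi)$ and \eqref{U}.
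\end{proof}

The asymptotic result of \cite{Z} is formulated in terms of a smooth family of standing waves $\phi^\kappa(\kappa x)$, with $\phi^\kappa$ of period one and $\phi^1=\phi$; that is,
\be\label{family}
\kappa^2D(\phi^\kappa)''+f(\phi^\kappa)=0.
\ee
As there, we take this family as given. (For even $\phi$ it is provided by the implicit function theorem, since (D3) makes $A_0$ invertible on even functions.) Differentiating \eqref{family} at $\kappa=1$ shows that $a=0$ in \eqref{phi1} and that we may choose $\phi_1=\partial_\kappa\phi^\kappa|_{\kappa=1}$, which we now do. By \eqref{Lambda}, $d=\langle\tilde\Phi_0,D(\phi'+2\phi_1')\rangle$. This is the diffusion coefficient of the Whitham expansion (cf. \cite{DSSS,JNRZ2}), so $h_x$ solves the quadratic approximant of the Whitham equation used in \cite{Z}, with $k_*=1$ and data $\partial_xh_0$.\footnote{As in \cite{JNRZ2}, the constant of integration in $h$ is fixed by $h(0)=h_0$. The formula $h=\int_{-\infty}^xk$ of \cite{Z} is to be read with $h_0(-\infty)$ added.}

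\begin{theorem}[Asymptotic behavior]\label{t:asym}
In this setting, let $\psi$ and $\gamma$ be as constructed for Theorem \ref{t:stab}, and let $h_t=dh_{xx}$, $h(0)=h_0$. Then, for $t\ge0$ and $2\le p\le\infty$,
\be\label{refined}
\begin{aligned}
\|\psi(\cdot-\gamma(\cdot,t),t)-\phi^{1+\gamma_x(\cdot,t)}(\cdot)\|_{L^p}&\lesssim E_0(1+t)^{-\frac34}\ln(2+t),\\
\|\gamma_x(t)-h_x(t)\|_{L^p}&\lesssim E_0(1+t)^{-\frac12(1-\frac1p)-\frac12}\ln^2(2+t),\\
\|\gamma(t)-h(t)\|_{L^p}&\lesssim E_0(1+t)^{-\frac12(1-\frac1p)}\ln^2(2+t).
\end{aligned}
\ee
\end{theorem}

\begin{proof}
The function in the first line is $z+O(\gamma_x^2)$, so that bound follows from $\zeta\lesssim E_0$.

Define a smooth periodic $q$ by $N(x,\varepsilon b(x))=\varepsilon^2q(x)+O(\varepsilon^3)$. Then $|N-q\gamma_x^2|\lesssim|W||W-b\gamma_x|+|\gamma_x|^3$, so that, by \eqref{W},
\be\label{Nq}
\|N-q\gamma_x^2\|_{L^1}\lesssim E_0^2(1+t)^{-1}\ln(2+t).
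\ee
We claim that $\langle\tilde\Phi_0,q\rangle=0$. To see this, apply \eqref{expand} with the phase $\varepsilon x$ and the perturbation $\phi^\kappa-\phi$, where $\kappa=(1-\varepsilon)^{-1}$. The left side vanishes by \eqref{family}, and $W=\varepsilon b+O(\varepsilon^2)$. Using \eqref{phi1}, we get
$$
0=A(\phi^\kappa-\phi-\varepsilon\phi_1)+\varepsilon^2q+O(\varepsilon^3),
$$
and pairing with $\tilde\Phi_0$ proves the claim.

The Fourier transform of $\gamma_x^2$ is supported in $2I\subset(-\pi,\pi)$. Hence \eqref{product} and the claim give
$$
|\widehat{P(q\gamma_x^2)}(\xi)|\lesssim|\xi\,\widehat{\gamma_x^2}(\xi)|\le2\|\gamma_x\gamma_{xx}\|_{L^1}\lesssim E_0^2(1+t)^{-1}\ln(2+t).
$$
With \eqref{Nq}, \eqref{P}, and \eqref{G0}, this yields $\|\hat G\|_{L^\infty}\lesssim E_0(1+t)^{-1}\ln(2+t)$. For $j=0,1$ we have $\nu(j,p)\le1$, so that \eqref{S}, \eqref{init}, and \eqref{duh} give
$$
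\|\partial_x^jg(t)\|_{L^p}\lesssim E_0(1+t)^{-\nu}+E_0\int_0^t(1+t-s)^{-\nu}\,\frac{\ln(2+s)}{1+s}\,ds\lesssim E_0(1+t)^{-\nu}\ln^2(2+t).
$$
Finally, $\gamma-h=g+(\tilde h-h)$, and $\|\partial_x^j(\tilde h-h)\|_{L^p}\lesssim\|\partial_x^{j+1}h\|_{L^p}\lesssim E_0(1+t)^{-\nu}$ by \eqref{moll} and \eqref{hbd}.
\end{proof}

\subsection{The damping estimate}\label{s:damp}
Nonlinear damping is of separate interest, since it holds without spectral stability and for any choice of phase. It too follows quickly from \eqref{weq}.

\begin{theorem}\label{t:damp}
Let $\phi$ be any smooth periodic steady solution of (LLE), and let $k\ge1$ be an integer. Let $\psi$ be a solution and $\gamma$ a $C^1$ phase such that $v\in C([0,T];H^k)$ and $\partial_{x,t}\gamma\in C([0,T];H^{k+1})$ are sufficiently small in these spaces, with $v$ as in \eqref{v}. Then, for $0\le t\le T$,
\be\label{damp}
\|v(t)\|_{H^k}^2\le Ce^{-t}\|v(0)\|_{H^k}^2+C\int_0^te^{-(t-s)}\big(\|v\|_{L^2}^2+\|\partial_{x,t}\gamma\|_{H^{k+1}}^2\big)(s)\,ds.
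\ee
Neither $C$ nor the smallness threshold depends on $T$ or on $\|\gamma\|_{L^\infty}$.
\end{theorem}

\begin{proof}
Take $U=\phi\circ Y$ in \eqref{weq}, so that $w=v\circ Y$. By \eqref{comp}, it is enough to prove \eqref{damp} for $w$. The norms $\|U\|_{W^{k,\infty}}$ and $\|U_t\|_{L^\infty}$ are bounded, and $\|\cR[\phi]\|_{H^k}\lesssim\|\partial_{x,t}\gamma\|_{H^{k+1}}$. By Leibniz' rule, $u:=\partial_x^{k-1}w$ therefore satisfies
$$
u_t=-u+\cJ\cL[U]u+r,\qquad
\|r\|_{H^1}\lesssim\Theta:=\|w\|_{H^{k-1}}+\|w\|_{H^k}^2+\|\partial_{x,t}\gamma\|_{H^{k+1}}.
$$
With brackets now denoting the pairing on $\R$, skew-symmetry of $\cJ$ gives
$$
(\partial_t+2)\langle\cL[U]u,u\rangle=\langle(\partial_tV(U))u,u\rangle+2\langle\cL[U]u,r\rangle=O(\Theta\|w\|_{H^k}).
$$
(To justify this for $u\in C([0,T];H^1)$, differentiate $\|u_x\|_{L^2}^2$ using unitarity of $e^{tD\partial_x^2}$, and $\langle V(U)u,u\rangle$ using $H^1$-$H^{-1}$ duality.) Pairing \eqref{weq} with $w$ gives the same bound for $(\partial_t+2)\|w\|_{L^2}^2$. For $K$ large and fixed, Sobolev interpolation shows that
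$$
\cE:=\beta^{-1}\langle\cL[U]u,u\rangle+K\|w\|_{L^2}^2\simeq\|w\|_{H^k}^2,
$$
and we have just seen that $\cE'+2\cE\le C\Theta\|w\|_{H^k}$. By interpolation, Young's inequality, and smallness of $w$,
$$
\cE'\le-\cE+C\big(\|w\|_{L^2}^2+\|\partial_{x,t}\gamma\|_{H^{k+1}}^2\big).
$$
Integration gives \eqref{damp}.
\end{proof}

\begin{remark}
The energy $\cE$ is essentially that of \cite[App.~A]{HJPR} and \cite{Z}, whose correction matrix comes from the trace-free part of $V$. Writing it as the quadratic form of $\cL[U]$ makes the cancellation automatic. Using $\phi\circ Y$ in place of $\phi(\cdot+\gamma)$ reduces the comparison of norms to \eqref{comp}, which is why the additional term $C\|\gamma_x(t)\|_{H^{k+1}}^2$ of \cite[Thm.~6.1]{Z} is absent from \eqref{damp}.
\end{remark}

\end{document}
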